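\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Schub}{{\mathfrak S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bw}{{\mathbf w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tp}{Tp}

\begin{document}

\title[The component formula through Newton interpolation]
{The quiver component formula \\ through Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle


\section{Introduction}

Fix non-negative integers $e_0,\dots,e_n$, and let $V =
\bigoplus_{i=1}^n \Hom(\C^{e_{i-1}},\C^{e_i})$ be the corresponding
space of representations of the equioriented quiver of type $A$.  The
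group $G = \prod_{i=0}^n \GL(e_i)$ acts on $V$ by $g.(A_i) = (g_i A_i
g_{i-1}^{-1})$.  An orbit $r$ is determined by the ranks $r_{ij}$ of
the products $A_j \cdots A_{i+1}$.  Its {\em Thom polynomial\/}
$\tp_r$ is the equivariant cohomology class of the closure $\overline
r$.  This is a polynomial in the Chern roots $x^i =
(x^i_1,\dots,x^i_{e_i})$ of the factors of $G$.  It is symmetric in
each $x^i$, and homogeneous of degree equal to the codimension $d(r)$
of $r$.

Write $r+k$ for the orbit obtained by increasing all dimensions and
ranks by $k$.  Buch and Fulton \cite{BF} proved that there is a unique
family of integers $c_\lambda(r)$, indexed by sequences of partitions,
such that $c_\lambda(r+k) = c_\lambda(r)$ for all $k \geq 0$ and
\begin{equation} \label{eqn:bf}
  \tp_r = \sum_\lambda c_\lambda(r) \prod_{i=1}^n
  s_{\lambda_i}(x^i;x^{i-1}) \,.
\end{equation}
They conjectured that these {\em quiver coefficients\/} are
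non-negative.  The conjecture follows from the {\em component
formula\/} of Knutson, Miller, and Shimozono \cite{KMS}, which writes
$\tp_r$ as a sum of products of Schubert polynomials, with one term
for each minimal lace diagram in $r$.  The purpose of this paper is to
give a short and elementary proof of that formula.

The proof in \cite{KMS} combines a Gr\"obner degeneration of
$\overline r$ with a ratio formula coming from the Zelevinsky map.
Yong \cite{Yong} and Buch \cite{Buch} replaced the degeneration with
combinatorics.  Ratio formulas also underlie the work on arbitrary
orientations by Kinser, Knutson, and Rajchgot \cite{KKR} and by
Lindberg and Rajchgot \cite{LR}, as well as Elkin's recent formula for
Chern--Schwartz--MacPherson classes \cite{Elkin}.  Buch, Feh\'er, and
Rim\'anyi \cite{BFR} gave two proofs that avoid the Zelevinsky map,
one from the degeneration and one by interpolation.

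The interpolation proof, as streamlined by Buch and Rim\'anyi
\cite{BR}, is the simplest earlier proof that we know and the closest
to ours.  It shows that both sides of the formula have the same
restriction to every $G$-orbit of codimension at most $d(r)$.  This
requires five ingredients: the uniqueness theorem of Feh\'er and
Rim\'anyi \cite{FRcalc}; a proof that the proposed sum is symmetric;
the Euler classes of the orbits, computed from extension groups of
indecomposable representations \cite{FRquiver}; the construction of
minimal lace diagrams and a description of their crossings; and a
vanishing property of Schubert polynomials.

We keep only the last ingredient.  The idea is to interpolate at all
{\em lace diagrams\/} of length at most $d(r)$, instead of at orbits.
Repeated division by linear forms shows that the values at these
diagrams determine any polynomial of degree $d(r)$, symmetric or not
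(Lemma~\ref{lemma:newton}).  This replaces the first two ingredients.
A calculation with matrix units shows that the Rothe diagram of any
lace diagram spans a subspace transversal to its orbit
(Lemma~\ref{lemma:trans}).  This replaces the next two.  From
equivariant cohomology we need only the restriction of the class of a
subvariety to a smooth point and to a point outside it.

Some of the ideas used here are borrowed.  Specialization at a lace
diagram comes from \cite{BFR}, and Lemma~\ref{lemma:schub} is the
calculation that concludes the proof in \cite{BR}; we reprove it for
completeness.  Lemma~\ref{lemma:newton} is a form of Newton
interpolation, whose relation to Schubert polynomials goes back to
Lascoux and Sch\"utzenberger \cite{LSnewton}.  It may also be viewed
as the uniqueness principle of \cite{FRcalc} for the Borel-type group
that acts on the degeneration of \cite{KMS}.  For a single matrix this
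point of view appears in \cite{FRschub}.  The inequality between
codimension and length implied by Lemma~\ref{lemma:trans} is known
from \cite{KMS}.

In section~\ref{sec:component} we fix notation and state the component
formula, and in section~\ref{sec:proof} we prove it.
Section~\ref{sec:pos} deduces the stable component formula and the
non-negativity of quiver coefficients.


\section{The component formula}
\label{sec:component}

A {\em lace diagram\/} is a point $\bw = (A_1,\dots,A_n)$ of $V$ whose
matrices have entries $0$ and $1$, with at most one $1$ in each row
and each column.  Every orbit contains a lace diagram \cite{AD}.  By
the {\em position\/} $(i,q,p)$ we mean the place in row $q$ and column
$p$ of the $i$'th matrix.  One draws $\bw$ by placing dots
$(i,1),\dots,(i,e_i)$ from top to bottom for each $0 \leq i \leq n$,
and joining $(i-1,p)$ to $(i,q)$ when there is a $1$ in position
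$(i,q,p)$.  The connected components of this picture are the {\em
strands\/} of $\bw$.

The {\em Rothe diagram\/} $D(\bw)$ is the set of positions that have
no $1$ weakly above them in their column and no $1$ weakly to the left
of them in their row.  The {\em length\/} of $\bw$ is $\ell(\bw) =
|D(\bw)|$.  A lace diagram in the orbit $r$ is {\em minimal\/} if its
length equals the codimension $d(r)$.

As in \cite{KMS}, we encode $A_i$ by the shortest permutation $w_i \in
S_m$ whose matrix has $A_i$ as its upper left corner, where $m \geq
e_{i-1}+e_i$.  Thus $w_i(q) = p$ if position $(i,q,p)$ holds a $1$,
the indices of the zero rows of $A_i$ are sent in order to $e_{i-1}+1,
e_{i-1}+2, \dots$, and the numbers $e_i+1,\dots,m$ are sent in order
to the remaining values.  Since $w_i$ is increasing beyond $e_i$ and
$w_i^{-1}$ is increasing beyond $e_{i-1}$, we have
\begin{equation} \label{eqn:rothe}
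  D(\bw) = \{ (i,q,w_i(q')) \mid q < q' \text{ and } w_i(q) > w_i(q') \} \,.
\end{equation}
In particular $\ell(\bw) = \sum \ell(w_i)$, so our notions of length
and minimality agree with those of \cite{KMS,BFR}.

The {\em double Schubert polynomials\/} \cite{LSschub} for $w \in S_m$
are defined by descending induction on length.  For the longest
permutation one sets $\Schub_{w_0}(x;y) = \prod_{q+p \leq m}
(x_q-y_p)$.  If $w(k) < w(k+1)$ and $s_k$ is the transposition of $k$
and $k+1$, then
\begin{equation} \label{eqn:dd}
  \Schub_w(x;y) =
  \frac{\Schub_{w s_k}(\dots,x_{k+1},x_k,\dots;y) - \Schub_{w s_k}(x;y)}
  {x_{k+1}-x_k} \,.
\end{equation}
If $w$ is increasing beyond $q$ and $w^{-1}$ is increasing beyond $p$,
then $\Schub_w$ involves only $x_1,\dots,x_q$ and $y_1,\dots,y_p$.
Each lace diagram therefore defines an element
\[ \Schub(\bw) = \Schub_{w_1}(x^1;x^0) \, \Schub_{w_2}(x^2;x^1) \cdots
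   \Schub_{w_n}(x^n;x^{n-1})
\]
of the ring $R = \Z[x^i_j \mid 0 \leq i \leq n,\ 1 \leq j \leq e_i]$.
It is homogeneous of degree $\ell(\bw)$.

\begin{thm}[Component formula \cite{KMS,BFR}] \label{thm:comp}
  For every orbit $r \subset V$ we have
\[ \tp_r = \sum_\bw \Schub(\bw) \,, \]
  where $\bw$ runs through the minimal lace diagrams in $r$.
\end{thm}


\section{Proof using Newton interpolation}
\label{sec:proof}

For a lace diagram $\bu$, let $R_\bu$ be the polynomial ring over $\Z$
with one variable for each strand.  Let $\phi_\bu : R \to R_\bu$ be
the homomorphism sending $x^i_j$ to the variable of the strand through
the dot $(i,j)$.  The {\em weight\/} of a position $\alpha = (i,q,p)$
is $\chi_\alpha = x^i_q - x^{i-1}_p$.  If $\bu$ has a zero in this
position, then the dots $(i,q)$ and $(i-1,p)$ lie on different
strands, so $\phi_\bu(\chi_\alpha)$ is a difference of two distinct
variables.  Hence
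\[ \cE(\bu) = \prod_{\alpha \in D(\bu)} \phi_\bu(\chi_\alpha) \]
is a non-zero polynomial of degree $\ell(\bu)$.

\begin{lemma} \label{lemma:schub}
  Let $\bu$ and $\bw$ be lace diagrams with $\ell(\bu) \leq
  \ell(\bw)$.  Then $\phi_\bu(\Schub(\bw))$ equals $\cE(\bu)$ if $\bu
  = \bw$, and is zero otherwise.
\end{lemma}
\begin{proof}
  Take variables $b = (b_1,\dots,b_m)$ and write $b_u =
  (b_{u(1)},\dots,b_{u(m)})$.  We claim that for $u, w \in S_m$ with
  $\ell(u) \leq \ell(w)$,
\begin{equation} \label{eqn:spec}
  \Schub_w(b_u;b) = \delta_{u,w}
  \prod_{q<q',\ u(q)>u(q')} (b_{u(q)} - b_{u(q')}) \,.
\end{equation}
  For $w = w_0$ this is read off from the defining product.
  Otherwise put $x = b_u$ in (\ref{eqn:dd}), so that the numerator
  becomes $\Schub_{w s_k}(b_{u s_k};b) - \Schub_{w s_k}(b_u;b)$.  By
  descending induction on $\ell(w)$, the second term vanishes, and so
  does the first unless $u = w$.  If $u = w$, the first term is
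  $b_{u(k+1)} - b_{u(k)}$ times the product in (\ref{eqn:spec}).  This
  proves the claim.

  The image of $\Schub_{w_i}(x^i;x^{i-1})$ under $\phi_\bu$ is
  $\Schub_{w_i}(b_{u_i};b)$, where $b_p$ names the strand through
  $(i-1,p)$ and $b_{u_i(q)}$ names the strand through $(i,q)$.  The
  case $\bu = \bw$ now follows from (\ref{eqn:rothe}) and
  (\ref{eqn:spec}).  If $\bu \neq \bw$, then some $i$ satisfies both
  $u_i \neq w_i$ and $\ell(u_i) \leq \ell(w_i)$, and the $i$'th factor
  vanishes.
\end{proof}

The next lemma says that a polynomial of degree at most $d$ is
determined by its images under the maps $\phi_\bu$ with $\ell(\bu)
\leq d$.

\begin{lemma} \label{lemma:newton}
  For every non-zero $f \in R$ there is a lace diagram $\bu$ such that
  $\ell(\bu) \leq \deg f$ and $\phi_\bu(f) \neq 0$.
\end{lemma}
\begin{proof}
  Start with $\bu = 0$, $D = \emptyset$, and $h = f$.  We modify these
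  data while maintaining
\[ \phi_\bu(f) = h \prod_{\alpha \in D} \phi_\bu(\chi_\alpha) \,,
   \qquad 0 \neq h \in R_\bu \,.
\]
  Visit the positions $\alpha = (i,q,p)$ in lexicographic order,
  skipping any that has a $1$ above it in its column or to the left of
  it in its row.  If $\phi_\bu(\chi_\alpha)$ divides $h$, replace $h$
  by the quotient and add $\alpha$ to $D$.  If not, put a $1$ in
  position $\alpha$.  This joins two strands, and so replaces $R_\bu$
  by its quotient modulo $\phi_\bu(\chi_\alpha)$.  Replace $h$ by its
  image in this quotient, which is non-zero.

  At the end we have $D = D(\bu)$, and hence $\phi_\bu(f) = h \,
  \cE(\bu)$.  This is a non-zero polynomial of degree at least
  $\ell(\bu)$, and its degree cannot exceed that of $f$.
\end{proof}

Let $E^i_{qp} \in V$ be the basis vector with a single $1$ in position
$(i,q,p)$, and let $N_\bu$ be the span of the $E^i_{qp}$ with $(i,q,p)
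\in D(\bu)$.  The tangent space to the orbit of $\bu =
(A_1,\dots,A_n)$ at $\bu$ is
\[ L_\bu = \{ (\xi_i A_i - A_i \xi_{i-1})_{1 \leq i \leq n} \mid
   \xi_j \in \mathfrak{gl}(e_j) \text{ for } 0 \leq j \leq n \} \,.
\]

\begin{lemma} \label{lemma:trans}
  Every lace diagram $\bu$ satisfies $V = L_\bu + N_\bu$.  In
  particular, the orbit of $\bu$ has codimension at most $\ell(\bu)$.
\end{lemma}
\begin{proof}
  Suppose that position $(i,q,p)$ has a $1$ weakly above it, in row
  $q' \leq q$.  We show that $E^i_{qp} \in L_\bu + N_\bu$ by
  descending induction on $i$.  Let $\xi_i$ have a single $1$ in row
  $q$ and column $q'$, and let the other $\xi_j$ be zero.  If $i = n$,
  or if column $q$ of $A_{i+1}$ is zero, the resulting tangent vector
  is $E^i_{qp}$ itself.  Otherwise $\bu$ has a $1$ in some position
  $(i+1,t,q)$, and the tangent vector is
\[ E^i_{qp} - E^{i+1}_{t q'} \,. \]
  Since $q' \leq q$, the position $(i+1,t,q')$ has no $1$ strictly to
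  its left.  It therefore either belongs to $D(\bu)$ or has a $1$
  weakly above it.  In both cases $E^{i+1}_{t q'} \in L_\bu + N_\bu$,
  which completes the induction.

  Positions with a $1$ weakly to their left are handled by transposing
  all the matrices and reversing their order.  All remaining positions
  belong to $D(\bu)$.
\end{proof}

Let $T \subset G$ be the torus of diagonal matrices, so that $H^*_G(V)
\subset H^*_T(V) = R$ and $E^i_{qp}$ has weight $x^i_q - x^{i-1}_p$.
The elements of $T$ whose entries are constant along each strand of
$\bu$ form a subtorus $T_\bu$ fixing $\bu$, and $\phi_\bu$ is the
restriction map $H^*_T(V) \to H^*_{T_\bu}(\{\bu\})$.  The class of a
subvariety restricts to zero on its complement, and to the Euler class
of the normal bundle on its smooth locus (see e.g.\ \cite{AF}).  This
gives:
\begin{itemize}
\item[(i)] If $\bu \notin \overline r$, then $\phi_\bu(\tp_r) = 0$.
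\item[(ii)] If $\bu \in r$, then $\phi_\bu(\tp_r)$ is the product of
  the weights of $T_\bu$ on $V/L_\bu$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
  Let $Q_r$ be the sum in the theorem.  By Lemma~\ref{lemma:newton}
  applied to $\tp_r - Q_r$, it suffices to show that $\phi_\bu(\tp_r)
  = \phi_\bu(Q_r)$ for every lace diagram $\bu$ with $\ell(\bu) \leq
  d(r)$.

  If $\bu \notin \overline r$, then both sides vanish, by (i) and
  Lemma~\ref{lemma:schub}.  If $\bu \in \overline r$, let $s \subset
  \overline r$ be the orbit of $\bu$.  Lemma~\ref{lemma:trans} gives
\[ d(r) \leq d(s) \leq \ell(\bu) \leq d(r) \,, \]
  so all these numbers are equal.  Since $\overline r \smallsetminus
  r$ has smaller dimension than $r$, we get $s = r$, and $\bu$ is a
  minimal lace diagram in $r$.  Moreover $\dim N_\bu = \dim V/L_\bu$,
  so the $T_\bu$-equivariant surjection $N_\bu \to V/L_\bu$ is an
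  isomorphism.  Now (ii) and Lemma~\ref{lemma:schub} show that
  $\phi_\bu(\tp_r) = \cE(\bu) = \phi_\bu(Q_r)$.
\end{proof}

\begin{example}
  Take $(e_0,e_1,e_2) = (1,2,1)$, and let $\overline r$ be the
  hypersurface $A_2 A_1 = 0$.  Its equation has weight $\tp_r = x^2_1
  - x^0_1$.  Apply the procedure of Lemma~\ref{lemma:newton} to this
  polynomial.  It is not divisible by $x^1_1 - x^0_1$, so we join the
  dots $(0,1)$ and $(1,1)$.  It then becomes divisible by $x^2_1 -
  x^1_1$, with quotient $1$, and the last step joins $(1,2)$ to
  $(2,1)$.  The result is the first of the two minimal lace diagrams
\[ \left( \begin{bmatrix} 1 \\ 0 \end{bmatrix},
   \begin{bmatrix} 0 & 1 \end{bmatrix} \right)
   \qquad \text{and} \qquad
   \left( \begin{bmatrix} 0 \\ 1 \end{bmatrix},
   \begin{bmatrix} 1 & 0 \end{bmatrix} \right) ,
\]
  and the component formula reads $\tp_r = (x^2_1 - x^1_1) + (x^1_1 -
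  x^0_1)$.
\end{example}

\begin{remark}
  The proof assumes neither that $Q_r$ is symmetric nor that minimal
  lace diagrams exist, and both facts follow from it.  The first is
  clear.  For the second, let $\bu$ be any lace diagram in $r$.  By
  (ii) and Lemma~\ref{lemma:trans}, $\phi_\bu(\tp_r)$ divides the
  non-zero polynomial $\cE(\bu)$, so the sum in the theorem is not
  empty.  Together with Lemma~\ref{lemma:trans}, this shows that
  $d(r)$ is the smallest length of a lace diagram in $r$.
\end{remark}


\section{Positivity of quiver coefficients}
\label{sec:pos}

We finish by deducing the stable component formula, following the
argument of \cite[\S 2]{BFR}.  Let $1 \times \bw$ be the lace diagram
obtained from $\bw$ by adding a new top strand with $n+1$ dots, and
let $1^k \times \bw$ be the result of doing this $k$ times.  Its
permutations $1^k \times w_i$ fix $1,\dots,k$ and send $k+q$ to
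$k+w_i(q)$.  The Rothe diagram is merely shifted, so the length does
not change.  We write $f(0^k,x)$ and $f(x,0^k)$ for the results of
substituting $(0,\dots,0,x^i)$ and $(x^i,0,\dots,0)$, with $k$ zeros,
for the $i$'th set of variables of $f$, for all $i$.

The two parts of the following lemma are known from
\cite[Cor.~4]{BRspec} and \cite{KMS}, respectively.  They also follow
quickly from the previous section.

\begin{lemma} \label{lemma:stable}
  {\rm (a)} Every lace diagram $\bw$ satisfies $\Schub(1 \times
  \bw)(0,x) = \Schub(\bw)$.

  {\rm (b)} The map $\bw \mapsto 1 \times \bw$ is a bijection from the
  minimal lace diagrams in $r$ to the minimal lace diagrams in $r+1$.
\end{lemma}
\begin{proof}
  (a) Let $\ell(\bu) \leq \ell(\bw)$.  The image of the left side
  under $\phi_\bu$ is obtained from $\phi_{1 \times \bu}(\Schub(1
  \times \bw))$ by setting the variable of the top strand to zero.  By
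  Lemma~\ref{lemma:schub} it equals $\phi_\bu(\Schub(\bw))$.  Now use
  Lemma~\ref{lemma:newton}.

  (b) Since the map preserves length, the remark above gives $d(r+1)
  \leq d(r)$.  Let $\bu$ be a minimal lace diagram in $r+1$.  As
  $r_{0n}+1 > 0$, it has a strand $(0,p_0),\dots,(n,p_n)$; choose the
  one with $p_0$ smallest.  Deleting this strand removes row $p_i$ and
  column $p_{i-1}$ from the $i$'th matrix.  It leaves a lace diagram
  $\bw$ in $r$ whose Rothe diagram consists of the surviving positions
  of $D(\bu)$.  Thus
\[ d(r) \leq \ell(\bw) \leq \ell(\bu) = d(r+1) \leq d(r) \,. \]
  It follows that $d(r+1) = d(r)$, that $\bw$ is minimal, and that no
  removed position lies in $D(\bu)$.  Every position to the left of
  $(i,p_i,p_{i-1})$ therefore has a $1$ above it, and every position
  above $(i,p_i,p_{i-1})$ has a $1$ to its left.  In other words, for
  each $i$ the dots above $(i-1,p_{i-1})$ are joined bijectively to
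  the dots above $(i,p_i)$.  By the choice of $p_0$ there are no such
  dots, so $\bu = 1 \times \bw$.
\end{proof}

For finite sets of variables $x$ and $y$, the polynomial $\Schub_{1^k
\times w}(x,0,\dots,0; y,0,\dots,0)$ is independent of $k$ when $k$ is
large.  It is the {\em double Stanley symmetric function\/}
$F_w(x;y)$.  By \cite{EG,LShopf} we have $F_w(x;y) = \sum_\mu
a_{w,\mu} \, s_\mu(x;y)$, where the coefficients $a_{w,\mu} = a_{1
\times w,\mu}$ are non-negative integers that do not depend on the
numbers of variables.

\begin{cor}[Knutson, Miller, Shimozono]
  For every orbit $r$ we have
\[ \tp_r = \sum_\bw \prod_{i=1}^n F_{w_i}(x^i;x^{i-1})
   \qquad \text{and} \qquad
   c_\lambda(r) = \sum_\bw \prod_{i=1}^n a_{w_i,\lambda_i} \geq 0 \,,
\]
  where $\bw$ runs through the minimal lace diagrams in $r$.
\end{cor}
\begin{proof}
  Theorem~\ref{thm:comp} and Lemma~\ref{lemma:stable}(b) give
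  $\tp_{r+k} = \sum_\bw \Schub(1^k \times \bw)$.  By
  Lemma~\ref{lemma:stable}(a) and the symmetry of $\tp_{r+k}$, we
  obtain for large $k$ that
\[ \tp_r = \tp_{r+k}(0^k,x) = \tp_{r+k}(x,0^k)
   = \sum_\bw \prod_{i=1}^n F_{w_i}(x^i;x^{i-1}) \,.
\]
  The integers $\sum_\bw \prod_i a_{w_i,\lambda_i}$ therefore satisfy
  (\ref{eqn:bf}).  By Lemma~\ref{lemma:stable}(b) they are the same
  for $r$ and $r+k$, so they are the quiver coefficients.
\end{proof}


\end{document}
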